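\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Pos}{\operatorname{Pos}}

\begin{document}

\title[Sums of $2d$-powers and perfect semigroups]{Closure of the cone of sums of $2d$-powers and uniqueness in the moment problem on semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In \cite{GMW} Ghasemi, Marshall and Wagner show that, in the algebra of a commutative $*$-semigroup $S$, sums of $2d$-powers and sums of squares have the same closure in the weighted $\ell_1$-seminorm defined by an absolute value. Here we remove all restrictions on the weight. For countable $S$ and $d\ge2$ we prove that sums of $2d$-powers are dense in the cone of non-negative elements, for every weight, if and only if $S$ is perfect in the sense of Berg, Christensen and Ressel, i.e., if and only if every positive definite function on $S$ has exactly one representing measure. Thus, for higher powers, solvability of the moment problem forces uniqueness. One ingredient holds in every commutative $\R$-algebra: a functional which is non-negative on $2d$-powers is a difference of two functionals which are non-negative on squares. We also characterize the determinate semigroups of finite rank and the perfect normal semigroups, and we extend the theorem of Berg and Maserick to $2d$-powers.
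\end{abstract}

\maketitle

\section{introduction}

Let $S$ be a commutative semigroup with involution and neutral element. We write $A_S$ for the $\R$-algebra of symmetric elements of $\C[S]$, $S'$ for the space of semicharacters, and $\Pos(S')$ for the cone of elements of $A_S$ which are non-negative on $S'$. When $S=\N^n$, $A_S$ is the polynomial ring and $S'=\R^n$. The moment problem asks which linear functionals on $A_S$ come from a measure on $S'$, and whether this measure is unique.

For functionals bounded by an absolute value, non-negativity on squares gives both existence and uniqueness; see \cite{BC}, \cite{BCR}, \cite{BM}. In \cite{GMW} Ghasemi, Marshall and Wagner show that non-negativity on $2d$-powers is already enough. Their result is carried over to seminormed and to locally multiplicatively convex algebras in \cite{GK} and \cite{GKM1}. The tool in this work is Jacobi's representation theorem \cite{J}, and the measures obtained have compact support.

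Without a growth condition the situation is quite different. Uniqueness fails for $\N$, by Stieltjes, and existence fails for $\N^2$; see \cite{BCJ}. In \cite[Section 6.5]{BCR} a semigroup is called \emph{perfect} if existence and uniqueness hold for every functional non-negative on squares, and $\Q_{\ge0}$ is shown to be perfect. Sufficient conditions of divisibility type are given in \cite{BR} and \cite{BS2}, groups are treated in \cite{Bi1}, and conelike semigroups in \cite{NS}. In \cite{BS1} Bisgaard and Sakakibara reduce the problem of characterizing perfect semigroups to subsemigroups of rational vector spaces. For existence alone, see \cite{Bi3} and \cite{Bi4}.

Our main result, Theorem \ref{main}, is that these two lines of work lead to the same class of semigroups. For countable $S$ and any $d\ge 2$,
$$\overline{\textstyle\sum A_S^{2d}}=\Pos(S')\quad\Longleftrightarrow\quad S\text{ is perfect}.$$
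The closure is taken in the finest locally convex topology, i.e., for all weighted $\ell_1$-seminorms at once. The statement is false for $d=1$, as $S=\N$ shows. When $S$ is perfect, the closure of \emph{every} $\sum A_S^{2d}$-module is the cone that Jacobi's theorem gives in the archimedean case. On the other hand, if $S$ carries one indeterminate measure, then the closures of the cones $\sum A_S^{2d}$, $d=1,2,\dots$, are pairwise distinct.

The method also gives explicit criteria. Theorem \ref{finite rank} settles the uniqueness problem for countable semigroups of finite rank. Theorem \ref{normal} decides perfectness for a class which includes all countable normal semigroups, of any rank. Finally, Theorem \ref{BM2d} extends the Berg-Maserick theorem on weak absolute values to $2d$-powers. Such an extension is judged unlikely in \cite[Section 5]{GMW}.

Section \ref{background} fixes terminology. The two directions of the main theorem are proved in Sections \ref{perfect case} and \ref{indeterminate case}. Section \ref{criteria} contains the explicit criteria and Section \ref{weak} deals with weak absolute values. A localization lemma is proved in Section \ref{appendix}.

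\section{background}\label{background}

Let $A$ be a commutative $\R$-algebra with $1$ and let $X_A$ be the space of $\R$-algebra homomorphisms $A\to\R$, with the topology of pointwise convergence. We view elements of $A$ as functions on $X_A$. For $\cK\subseteq X_A$, $\Pos(\cK)$ is the set of elements of $A$ which are non-negative on $\cK$. The cone of finite sums of $2d$-powers is denoted by $\sum A^{2d}$, and $a\preceq_{2d}b$ means $b-a\in\sum A^{2d}$. A \emph{$\sum A^{2d}$-module} is a subset $M$ of $A$ which contains $1$ and is closed under addition and under multiplication by $2d$-powers. We put $\cK_M:=\{\alpha\in X_A\mid\alpha(M)\subseteq\R_{\ge0}\}$.

A linear functional $L:A\to\R$ is \emph{$2d$-positive} if it is non-negative on $\sum A^{2d}$, and \emph{positive} if it is $2$-positive. A bar denotes closure in the finest locally convex topology. Thus the closure of a convex cone consists of the elements on which every functional non-negative on the cone is non-negative.

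Suppose $A$ has countable dimension, so that $X_A$ is a Polish space. We call $L$ a \emph{moment functional} if there is a positive Borel measure $\mu$ on $X_A$ such that each $a\in A$ is integrable and $L(a)=\int a\,d\mu$. The algebra $A$ is \emph{determinate} if no functional has two such representing measures. It is \emph{perfect} if it is determinate and every positive functional is a moment functional. We use the following known facts.

\begin{theorem}\label{known}
Suppose $A$ has countable dimension.
\begin{enumerate}
\item A convex subset of $A$ is closed if it meets each finite dimensional subspace in a closed set.
\item A functional which is non-negative on $\Pos(X_A)$ is a moment functional.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1) see \cite{Bi2}. Assertion (2) is Haviland's theorem in countably many variables; see \cite{GKM2}.
\end{proof}

By a \emph{$*$-semigroup} we mean a commutative semigroup $S$ with $1$ and with an involution $*$. The algebra $A_S$ is spanned by the elements $s+s^*$ and $i(s-s^*)$. The space $X_{A_S}$ is identified with the set $S'$ of multiplicative maps $\alpha:S\to\C$ with $\alpha(1)=1$ and $\alpha(s^*)=\overline{\alpha(s)}$. A countable $S$ is called determinate, or perfect, if $A_S$ is. Any function $\phi:S\to\R_{\ge0}$ defines a seminorm $\|\sum f_ss\|_\phi:=\sum|f_s|\phi(s)$. Every functional on $A_S$ is continuous for some $\phi$, so the closure of a cone is the intersection of its closures in all these seminorms.

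Put $S_+:=\{ss^*\mid s\in S\}$. This is a subsemigroup of $S$, and each of its elements is a sum of two squares in $A_S$. For a positive functional $L$ on $A_S$ consider the condition
\begin{equation}\label{star}
\inf_{r\in A_S}L\big((1-(1+a)r)^2\big)=0\quad\text{for all }a\in S_+.
\end{equation}

\begin{lemma}\label{localization}
Let $S$ be countable. If \eqref{star} holds for all moment functionals then $S$ is determinate. If it holds for all positive functionals then $S$ is perfect.
\end{lemma}

This is a form of Marshall's localization method \cite{M1}, \cite{M2}. A proof is given in Section \ref{appendix}.

\section{perfect case}\label{perfect case}

In this section $A$ is any commutative $\R$-algebra and $d\ge1$. A $2d$-positive functional need not satisfy the Cauchy-Schwarz inequality. The next two lemmas take its place.

\begin{lemma}\label{hilbert}
Let $c:=d!/(2d-1)!!$. If $a^2\preceq_2b^2$ then $ca^{2d}\preceq_{2d}b^{2d}$.
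\end{lemma}

\begin{proof}
Write $b^2=a_0^2+\dots+a_n^2$ with $a_0=a$. For independent standard Gaussian variables $g_0,\dots,g_n$ we have the polynomial identity
$$\mathbf{E}(g_0X_0+\dots+g_nX_n)^{2d}=(2d-1)!!\,(X_0^2+\dots+X_n^2)^d.$$
Gauss-Hermite quadrature with $k$ nodes gives a random variable with $k$ values whose moments of order less than $2k$ are Gaussian, and whose moment of order $2k$ is smaller than the Gaussian one by $k!$. Replace $g_0$ by this variable with $k=d$, and the other $g_i$ by independent copies of it with $k=d+1$. The left side becomes a finite sum of $2d$-powers, and it decreases by exactly $d!\,X_0^{2d}$. Now substitute $a_i$ for $X_i$.
\end{proof}

Fix an integer $m\ge d+2$ and put $N:=2dm$.

\begin{lemma}\label{interior}
There is a constant $C\ge1$ such that $\pm X^jY^{N-j}\preceq_{2d}C(X^N+Y^N)$ in $\R[X,Y]$, for $j=0,\dots,N$.
\end{lemma}

\begin{proof}
It suffices to show that, in the space of polynomials in $X$ of degree $\le N$, $1+X^N$ is an interior point of the cone generated by the $p^{2d}$, $\deg p\le m$. If not, there is a non-zero functional $L$, non-negative on this cone, with $L(1)=L(X^N)=0$. Let $j$ be least with $L(X^j)\ne0$. Reversing the order of the coefficients if necessary, we may assume $0<j\le dm$. Letting $\epsilon\to0^+$ in $\epsilon^{-j}L(p(\epsilon X)^{2d})\ge0$, we see that the coefficient of $X^j$ in $p^{2d}$ cannot take both signs.

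Since $j<m(m-1)$, some $n\in\{m-1,m\}$ does not divide $j$. Write $j=kn+r$ with $0<r<n$. Then $k\le d\le2d-1$. For $p=1+X^n+\delta X^r$ the coefficient in question is $2d\binom{2d-1}{k}\delta+O(\delta^2)$. This takes both signs, a contradiction.
\end{proof}

In particular, for all $x,y\in A$,
\begin{equation}\label{cs}
\pm x\preceq_{2d}C(1+x^N),\qquad (xy)^{N/2}\preceq_{2d}C(x^N+y^N).
\end{equation}
The second relation gives $(xy)^N\preceq_{2d}C(x^{2N}+y^{2N})$. Iterating this, we find for each power of two $k$ a constant $C_k$ such that
\begin{equation}\label{holder}
\pm x_1\cdots x_k\preceq_{2d}C_k(1+x_1^{kN}+\dots+x_k^{kN})\quad\text{for all }x_1,\dots,x_k\in A.
\end{equation}

\begin{theorem}\label{difference}
Every $2d$-positive functional on a commutative $\R$-algebra is a difference of two positive functionals.
\end{theorem}

\begin{proof}
Let $L$ be $2d$-positive and let $k\ge2d$ be a power of two. Choose a basis of $A$, scaled so that $L(b^{kN})\le1$ for each basis element $b$, and let $\|\cdot\|$ be the corresponding $\ell_1$-norm. By \eqref{holder}, $L$ is bounded on the set of products of at most $k$ basis elements. So $L(q^j)$ is bounded for $\|q\|\le1$, $j\le2d$.

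Suppose $0\preceq_2\sigma\preceq_2q$ and $\|q\|\le1$. For $h\in\N$,
$$(h+q)^2-(h+\sigma)^2=(q-\sigma)(2h+q+\sigma)\in\textstyle\sum A^2,$$
so $0\le L((h+\sigma)^{2d})\le c^{-1}L((h+q)^{2d})$ by Lemma \ref{hilbert}. The polynomial $X$ is a linear combination of the $(h+X)^{2d}$, $h=0,\dots,2d$. Hence $L(\sigma)$ is bounded independently of $\sigma$ and $q$. By homogeneity there is $K>0$ with
$$L(\sigma)\le K\|\sigma+\tau\|\quad\text{for all }\sigma,\tau\in\textstyle\sum A^2.$$
Define $P(f):=\inf\{K\|f+\sigma+\tau\|-L(\sigma)\mid\sigma,\tau\in\sum A^2\}$. Then $P(f)\ge-K\|f\|$ and $P$ is sublinear. By the Hahn-Banach theorem there is a linear $L_1\le P$. For $\sigma\in\sum A^2$ we have $P(-\sigma)\le0$ and $P(-\sigma)\le-L(\sigma)$. Thus $L_1$ and $L_1-L$ are positive.
\end{proof}

\begin{theorem}\label{jacobi perfect}
Suppose $A$ has countable dimension and is perfect, and let $M$ be any $\sum A^{2d}$-module. Then every functional non-negative on $M$ is represented by a measure on $\cK_M$, and $\overline{M}=\Pos(\cK_M)$.
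\end{theorem}

\begin{proof}
Let $\omega$ be a positive measure for which all elements of $A$ are integrable. Then $A$ is dense in $L^{2d}(\omega)$. Indeed, if $h$ lies in the dual space and annihilates $A$, then $h^+\omega$ and $h^-\omega$ represent the same functional, so $h=0$.

Let $L\ge0$ on $M$. By Theorem \ref{difference}, $L$ is integration against a difference $\nu=\mu_1-\mu_2$ of two representing measures. Let $g\in M$ and let $E\subseteq X_A$ be a Borel set. Choose $p_j\in A$ converging to the indicator function of $E$ in $L^{2d}((1+g^2)(\mu_1+\mu_2))$. Then
$$\int_Eg\,d\nu=\lim_jL(gp_j^{2d})\ge0.$$
The case $g=1$ shows that $\nu\ge0$. The general case then shows that the support of $\nu$ lies in $\cK_M$. The last assertion follows by duality.
\end{proof}

\begin{rem}
(i) Lemma \ref{hilbert} refines Hilbert's identity, whose use for sums of $2d$-powers is familiar from Becker's work \cite{Be}. What matters here is that $c$ does not depend on the number of squares. (ii) For the case $d=2$ of Lemma \ref{interior}, compare the study of even binary octics in \cite{R2}. (iii) The last step in the proof of Theorem \ref{difference} is the classical argument of Grosberg and Krein for normal cones.
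\end{rem}

\section{indeterminate case}\label{indeterminate case}

In this section and the next, $S$ is a countable $*$-semigroup. For $a\in S_+$ put
$$F_a:=\{u\in S_+\mid uv=a^n\text{ for some }v\in S_+,\ n\in\N\}.$$
A product of elements of $S_+$ lies in $F_a$ if and only if each factor does. Let $G_a$ be the group of fractions of $F_a$ modulo torsion, written additively. Let $T_a\subseteq G_a$ be the image of $F_a$, and $V_a:=\R\otimes G_a$. The image of $a$ is again denoted by $a$.

The dual space $V_a^*$ is a finite or countable product of lines. For $z\in\C\otimes V_a$ define $e_z(\xi):=e^{\xi(z)}$, $\xi\in V_a^*$. We identify $\R[T_a]$ with the span of the $e_t$, $t\in T_a$. Send $s\in S$ to $e_t$ if $ss^*$ belongs to $F_a$ and has image $t$, and to $0$ if $ss^*\notin F_a$. This defines a surjective homomorphism
$$\pi_a:A_S\to\R[T_a].$$
A complex Borel measure $\nu$ on $V_a^*$ \emph{annihilates} $T_a$ if each $e_t$, $t\in T_a$, is integrable with integral $0$.

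\begin{lemma}\label{reduction}
$S$ is indeterminate if and only if some $T_a$ is annihilated by a non-zero measure.
\end{lemma}

\begin{proof}
The map $\pi_a$ embeds $V_a^*$ in $S'$. If a non-zero annihilating measure exists we may take it real, and its positive and negative parts give two measures on $S'$ with the same moments.

Suppose none exists. Let $\mu$ be a representing measure, let $a\in S_+$, and let $g\in L^2(\mu)$ be orthogonal to $(1+a)A_S$. If $\alpha(a)>0$ then $\log\alpha|_{F_a}$ defines an element of $V_a^*$. The image of $a(1+a)g\mu$ under this map annihilates $T_a$, so it is zero. Integrating $1/(1+e_a)$ gives $\int ag\,d\mu=0$, hence $\int g\,d\mu=0$. This proves \eqref{star}, and Lemma \ref{localization} applies.
\end{proof}

We fix $a$ and drop it from the notation $T,G,V$. For each $g\in G$ we have $na+g\in T$ for all large $n$. For finite $X\subseteq T$ put $q_X:=\sum_{t\in X}e_t$. A bounded set $B$ in a finite dimensional subspace of $V$ lies in the convex hull of finitely many points of $G$. So, for each large $n$, there is a finite $X\subseteq T$ such that
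\begin{equation}\label{unit}
na+B\subseteq\operatorname{conv}(X),\quad\text{hence}\quad|e_{na+z}|\le q_X\ \text{ whenever }\operatorname{Re}z\in B.
\end{equation}

\emph{Until the end of the proof of Theorem \ref{distinct}, assume that $T$ is annihilated by a non-zero measure.} The letter $U$ always denotes a finite dimensional subspace of $V$. Let $\cN$ be the space of annihilating measures $\nu$ such that the image of $|\nu|$ on every $U^*$ is absolutely continuous. Convolving with a product of standard Gaussian measures, and looking at Fourier transforms, we see that $\cN\ne0$.

We consider Borel functions $f:V^*\to\C$ which factor through some $U^*$ and are bounded by a multiple of some $q_X$. Equalities and inequalities between such functions are meant almost everywhere for Lebesgue measure on a large enough $U^*$. Let $\cH$ be the space of those $f$ which satisfy $\int f\,d\nu=0$ for all $\nu\in\cN$. It has the following properties.

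\begin{itemize}
\item[(H1)] $\cH$ is an algebra containing $\R[T]$. Indeed $e_t\cN\subseteq\cN$ for $t\in T$, and therefore $f\cN\subseteq\cN$ for $f\in\cH$.
\item[(H2)] $\cH$ is translation invariant, because $\cN$ is. By Fubini's theorem, if $f\in\cH$ factors through $U^*$ and $|f|\le Cq_X$, $X\subseteq U$, then $\cH$ contains $\int f(\cdot+\eta)\,d\kappa(\eta)$ for every positive measure $\kappa$ on $U^*$ with $\int q_X\,d\kappa<\infty$.
\item[(H3)] Suppose $f_j\in\cH$ factor through the same $U^*$ and $|f_j|\le Cq_X$. Then a subsequence converges weakly, i.e., in the sense of distributions, and any such limit lies in $\cH$. To see this, assume $X\subseteq U$. The $f_j/q_X$ are bounded in $L^\infty(U^*)$, and the image of $q_X\nu$ lies in $L^1(U^*)$ for $\nu\in\cN$.
\end{itemize}
Define
\begin{align*}
W&:=\{w\in V\mid\exists\,n\in\N\ \forall\,\tau\in\R\ \ e_{na+i\tau w}\in\cH\},\\
Z&:=\{z\in G+W\mid e_z\in\cH\}.
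\end{align*}

\begin{lemma}\label{proper}
$W$ is a proper subspace of $V$. If $z\in G+W$ then $na+z\in Z$ for all large $n$.
\end{lemma}

\begin{proof}
$W$ is a subspace by (H1). Suppose $W=V$, and let $a\in U$ and $\nu\in\cN$. By (H1) there is $n$ with $e_{na+iy}\in\cH$ for all $y\in U$. The image of $e_{na}\nu$ on $U^*$ then has zero Fourier transform, so the image of $\nu$ is zero. Since $U$ is arbitrary, $\nu=0$. This contradicts $\cN\ne0$.

By (H1) it is enough to prove the second assertion for $z\in W$. For large $n$ and all $\nu\in\cN$, the function $\zeta\mapsto\int e_{na+\zeta z}\,d\nu$ is holomorphic for $|\operatorname{Re}\zeta|<2$, by \eqref{unit}. It vanishes on the imaginary axis, so it vanishes at $\zeta=1$.
\end{proof}

\begin{lemma}\label{cosets}
A bounded subset of $Z\cap U$ meets only finitely many cosets of $W$.
\end{lemma}

\begin{proof}
Otherwise there is a convergent sequence $z_j\in Z\cap U$ whose terms are distinct modulo $W$. Let $B$ be an open ball in $\C\otimes U$ containing the sequence and its limit. Let $Y_0$ be the common zero set of all holomorphic functions on $B$ which vanish at every $z_j$. This is an analytic set. Its irreducible components form a locally finite family, and each has a connected dense set of regular points; see \cite[\S5]{Ch}. So some component $Y$ contains two terms of the sequence, say $z_1$ and $z_2$.

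Let $E$ be the complex span of $Y-z_1$ and let $k:=\dim U$. A linear form vanishing on the tangent spaces at all regular points of $Y$ is constant on $Y$. So these tangent spaces span $E$, and some $k$ of them already do. The addition map $Y^k\to kz_1+E$ is therefore a submersion at some point, and its image has interior in $kz_1+E$.

By \eqref{unit}, choose $n$ so that $\Phi(z):=\int e_{na+z}\,d\nu$ is holomorphic on the convex tube $D:=kB+iU$, for all $\nu\in\cN$. By (H1), $\Phi$ vanishes at every sum of $k$ terms of the sequence. Varying one summand at a time, we see that it vanishes at every sum of $k$ points of $Y_0$. Hence it vanishes on the connected set $D\cap(kz_1+E)$. Thus
$$e_{na+kz_1+i\tau(z_2-z_1)}\in\cH\quad\text{for all }\tau\in\R.$$
By Lemma \ref{proper}, $e_{n'a-kz_1}\in\cH$ for some $n'$. Multiplying, we get $z_2-z_1\in W$, a contradiction.
\end{proof}

Let $\Gamma:=(G+W)/W$, a torsion-free group. We say $f$ has \emph{degree} $c\in\Gamma$ if $f(\cdot+\ell)=e^{\ell(c)}f$ for every $\ell$ in the annihilator $W^\perp\subseteq V^*$.

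\begin{lemma}\label{degrees}
Let $X\subseteq T$ be finite and let $U$ contain $a$ and $X$. Only finitely many $c\in\Gamma$ occur as the degree of a non-zero, non-negative $f\in\cH$ which factors through $U^*$ and is bounded by a multiple of $q_X$.
\end{lemma}

\begin{proof}
Fix a Euclidean norm on $U$ and $R>\max_{t\in X}|t|$. By \eqref{unit} choose $n$ such that $e_{na}(\xi)e^{R|\xi|}$, a function on $U^*$, is bounded by some $q_{X'}$. Suppose $c$ occurs as the degree of $f$. Let $\mathcal{F}$ be the set of functions $h:U^*\to\R_{>0}$ of degree $c$ such that
$$h(0)=1,\qquad h(\xi+\eta)\le e^{R|\eta|}h(\xi)\ \text{ for all }\xi,\eta,\qquad e_{na}h\in\cH.$$
It contains a multiple of the convolution of $f$ with $e^{-R|\xi|}$, by (H1) and (H2). It is convex. It is compact for locally uniform convergence, by the Arzel\`a-Ascoli theorem and (H3). It is stable under the continuous maps $h\mapsto h(\cdot+\eta)/h(\eta)$.

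Let $\eta_1,\eta_2,\dots$ be dense in $U^*$. By the Schauder-Tychonoff theorem there is $\lambda_1>0$ such that $\{h\in\mathcal{F}\mid h(\cdot+\eta_1)=\lambda_1h\}$ is non-empty. This set is again compact, convex and stable. Repeat the argument inside it with $\eta_2$, and so on. A function $h$ in the intersection of the resulting sets satisfies $h(\xi+\eta)=h(\xi)h(\eta)$. So $h=e_u$ with $u\in U$, $|u|\le R$. Since $h$ has degree $c$, the class of $u$ modulo $W$ is $c$. Thus $na+u$ lies in a fixed bounded subset of $Z\cap U$, and Lemma \ref{cosets} applies.
\end{proof}

We now build a closed cone containing $\sum\R[T]^{2d}$. For finite $\Lambda\subseteq\Gamma$ let $Q_\Lambda$ be the convex cone generated by the tensors $y^{\otimes2d}$, $y\in\R^\Lambda$. It is closed, since the sum of the diagonal entries is strictly positive on the compact set of generators with $|y|=1$.

\begin{definition}
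A \emph{certificate} for $p\in\R[T]$ consists of a finite set $\Lambda\subseteq\Gamma$ and real functions $\Theta_{\mathbf c}\in\cH$, indexed by $\mathbf c=(c_1,\dots,c_{2d})\in\Lambda^{2d}$, such that
\begin{enumerate}
\item $\Theta_{\mathbf c}$ has degree $c_1+\dots+c_{2d}$;
\item the tensor $\Theta(\xi)$ lies in $Q_\Lambda$ for almost all $\xi$;
\item $\sum_{\mathbf c}\Theta_{\mathbf c}=p$.
\end{enumerate}
The set of all $p$ which have a certificate is denoted by $\mathcal{C}_{2d}$.
\end{definition}

We can always enlarge $\Lambda$ by adding zero entries, so $\mathcal{C}_{2d}$ is a convex cone. If $p=\sum_cp_c$ is the decomposition of $p\in\R[T]$ by degrees, then $\Theta_{\mathbf c}=p_{c_1}\cdots p_{c_{2d}}$ is a certificate for $p^{2d}$. So $\sum\R[T]^{2d}\subseteq\mathcal{C}_{2d}$.

Suppose $\Theta$ is a certificate for $p$ and $\ell\in W^\perp$. For almost every $\xi$, writing $\Theta(\xi)$ as a finite sum $\sum_jy_j^{\otimes2d}$, we have
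\begin{equation}\label{line}
p(\xi+\tau\ell)=\sum_j\Big(\sum_{c\in\Lambda}y_{j,c}\,e^{\tau\ell(c)}\Big)^{2d}\quad\text{for all }\tau\in\R.
\end{equation}
This follows from (1) and (3) for rational $\tau$, and then by continuity.

\begin{lemma}\label{closed}
$\mathcal{C}_{2d}$ is closed.
\end{lemma}

\begin{proof}
Let $X\subseteq T$ be finite and let $U$ be the span of $a$ and $X$. By Theorem \ref{known}(1) it suffices to consider elements $p=\sum_{t\in X}p_te_t$. Put $\|p\|:=\max|p_t|$, and let $(\Lambda,\Theta)$ be a certificate for $p$.

Choose $\ell\in W^\perp$ injective on $\Lambda$. The functions $e^{\tau\ell(c)}$, $c\in\Lambda$, are linearly independent on $[0,1]$. By \eqref{line} and the equivalence of norms on $\R^\Lambda$,
\begin{equation}\label{bound}
|\Theta_{\mathbf c}(\xi)|\le\sum_j\max_c|y_{j,c}|^{2d}\le C_\Lambda\int_0^1p(\xi+\tau\ell)\,d\tau\le C_{\Lambda,X}\|p\|\,q_X(\xi).
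\end{equation}

Next we arrange that $\Theta$ factors through $U^*$. It factors through $U_1^*$ for some $U_1\supseteq U$. Let $K$ be the kernel of $U_1^*\to U^*$, and average the translates of $\Theta$ over the ball of radius $r$ in $K$. Since $p$ and $q_X$ are $K$-invariant, the average is a certificate for $p$ satisfying \eqref{bound}. By (H3), take a weak limit along a sequence $r\to\infty$. Conditions (1) and (3) pass to weak limits. So does (2), as $Q_\Lambda$ is a countable intersection of closed half-spaces. An average differs from its translate by a fixed element of $K$ by $O(1/r)q_X$. So the limit is $K$-invariant, i.e., it factors through $U^*$.

If a diagonal entry $\Theta_{(c,\dots,c)}$ is zero then, by (2), so is every entry involving $c$, and we remove $c$ from $\Lambda$. For each remaining $c$, the diagonal entry is a function as in Lemma \ref{degrees}, of degree $2dc$. As $\Gamma$ is torsion-free, $c$ lies in a finite set $\Lambda_X$ which depends only on $X$.

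Thus every $p\in\mathcal{C}_{2d}$ supported on $X$ has a certificate with $\Lambda=\Lambda_X$ which factors through $U^*$. For a convergent sequence of such $p$, these certificates are bounded by a fixed multiple of $q_X$, by \eqref{bound}. By (H3) a subsequence converges weakly to a certificate for the limit.
\end{proof}

\begin{theorem}\label{distinct}
Suppose the countable $*$-semigroup $S$ is indeterminate. Then there is $b\in A_S$ such that, for all positive integers $d$ and $k$,
$$b^{2k}\in\overline{\textstyle\sum A_S^{2d}}\quad\Longleftrightarrow\quad d\text{ divides }k.$$
\end{theorem}

\begin{proof}
Choose $a$ by Lemma \ref{reduction}. By Lemma \ref{proper} there are $t\in T$ and $\ell\in W^\perp$ with $\ell(t)=1$. Choose $b$ with $\pi_a(b)=1-e_t$. If $b^{2k}$ lies in the closure of $\sum A_S^{2d}$ then, by continuity of $\pi_a$ and Lemma \ref{closed}, $(1-e_t)^{2k}$ has a certificate. For this element the left side of \eqref{line} is $(1-e^{\xi(t)+\tau})^{2k}$, which has a zero of order exactly $2k$. The right side is a finite sum of $2d$-powers of real analytic functions, so its zeros have order divisible by $2d$. The converse is trivial.
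\end{proof}

\begin{theorem}\label{main}
Let $S$ be a countable $*$-semigroup and let $d\ge2$. The following are equivalent:
\begin{enumerate}
\item $S$ is perfect.
\item Every $2d$-positive functional on $A_S$ is a moment functional.
\item $\overline{\sum A_S^{2d}}=\Pos(S')$.
\item $\overline{M}=\Pos(\cK_M)$ for every $\sum A_S^{2d}$-module $M$.
\end{enumerate}
In particular, conditions {\rm(2)--(4)} do not depend on $d\ge2$.
\end{theorem}

\begin{proof}
By Theorem \ref{jacobi perfect}, (1) implies (2) and (4). Each of these implies (3). Assume (3). Every square lies in the closure of $\sum A_S^{2d}$, so $S$ is determinate, by Theorem \ref{distinct} with $k=1$. A positive functional is $2d$-positive, hence non-negative on $\Pos(S')$, hence a moment functional by Theorem \ref{known}(2).
\end{proof}

\begin{rem}
(i) Closedness of sums of squares is usually deduced from degree bounds, as in \cite{BCJ} and \cite{PS}. These are not available here, because a Newton polytope may contain infinitely many points of $T$. Lemma \ref{degrees} is the substitute. (ii) The extraction of an exponential in that lemma is in the spirit of the Choquet-Deny and Krein-Rutman theorems.
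\end{rem}

\section{explicit criteria}\label{criteria}

We keep the notation $T=T_a$, $G=G_a$, $V=V_a$. A subset of $\R^n$ is called \emph{discrete} if it meets each bounded set in a finite set.

\begin{lemma}\label{hyperplanes}
Suppose $\eta,\lambda_1,\lambda_2,\ldots\in V^*$, $\eta\ne0$, $\lambda_k\to0$ pointwise, and $T$ is covered by the hyperplanes $\{\eta=0\}$ and $\{\lambda_k=1\}$. Then $S$ is indeterminate. In particular this is so if $T$ has a non-zero discrete homomorphic image in some $\R^n$.
\end{lemma}

\begin{proof}
Let $\nu$ be the convolution of $\delta_0-\delta_\eta$ with all the measures $\delta_0-e^{-k}\delta_{k\lambda_k}$. For each $z\in V$ we have $\sum_ke^{k(\lambda_k(z)-1)}<\infty$. So the expansion of $\nu$ converges absolutely, each $e_z$ is integrable, and
$$\int e_z\,d\nu=(1-e^{\eta(z)})\prod_k\big(1-e^{k(\lambda_k(z)-1)}\big).$$
This vanishes on $T$. It has only countably many zeros on a line through $0$ on which $\eta\ne0$, so $\nu\ne0$. Apply Lemma \ref{reduction}.

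For the last assertion, extend the homomorphism to a linear map $\theta:V\to\R^n$ and list the non-zero points of $\theta(T)$ as $x_1,x_2,\dots$. Then $|x_k|\to\infty$. Take $\lambda_k:=\langle\theta(\cdot),x_k\rangle/|x_k|^2$ and $\eta:=\lambda_1$.
\end{proof}

We say $S$ has \emph{finite rank} if every $V_a$ is finite dimensional.

\begin{theorem}\label{finite rank}
A countable $*$-semigroup of finite rank is determinate if and only if no $T_a$ has a non-zero discrete homomorphic image in any $\R^n$.
\end{theorem}

\begin{proof}
One direction is Lemma \ref{hyperplanes}. Suppose $S$ is indeterminate, and take $a$, $W$ and $Z$ as in Section \ref{indeterminate case}. The image of $T$ in $V/W$ is non-zero, by Lemma \ref{proper}. If it is not discrete there are $t_j\in T$, distinct modulo $W$, and $w_j\in W$ such that $t_j+w_j$ is bounded. By (H1) and \eqref{unit}, choose $n$ such that $e_{na+iw}\in\cH$ for all $w\in W$ and $na+t_j+w_j\in\operatorname{conv}(T)$ for all $j$. For $\nu\in\cN$ the function $\zeta\mapsto\int e_{na+t_j+\zeta w_j}\,d\nu$ is continuous on the strip $0\le\operatorname{Re}\zeta\le1$, holomorphic inside it, and zero on the imaginary axis. So it vanishes at $1$, and $na+t_j+w_j\in Z$. This contradicts Lemma \ref{cosets}.
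\end{proof}

\begin{example}
Theorem \ref{finite rank} fails in infinite rank, so Theorem \ref{distinct} cannot be obtained just by passing to a discrete image. In a vector space with basis $b,w_1,w_2,\dots$, let $T$ be generated by the vectors $t_k:=(1+\frac1k)b+w_k$ and the sets $kb+\Q w_k$, $k\ge1$. Give $T$ the identity involution. It contains every rational combination of $b,w_1,\dots,w_n$ whose $b$-coordinate is an integer $\ge1+\dots+n$. It follows that $T_a\cong T$ for all $a\ne0$. A homomorphism with discrete image kills each $w_k$, and then it kills $b$.

Now let $t\in T$ have $b$-coordinate $\beta$, and write $t$ as a sum of generators. If some $t_k$ with $k>\beta$ occurs, the $w_k$-coordinate of $t$ lies in $\{1,\dots,k\}$. If not, $\lfloor\beta\rfloor!\,\beta\in\Z$, which confines $\beta$ to a discrete set. This gives a covering as in Lemma \ref{hyperplanes}, so $T$ is indeterminate.
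\end{example}

Let $\widetilde T_a:=\{g\in G_a\mid kg\in T_a\text{ for some }k\ge1\}$. We call $S$ \emph{almost normal} if each $T_a$ contains a translate of $\widetilde T_a$. This class contains the $*$-groups and the finitely generated $*$-semigroups. It also contains the \emph{normal} semigroups, i.e., the intersections of a subgroup of a real vector space with a convex cone, with the identity involution.

\begin{theorem}\label{normal}
Let $S$ be countable and almost normal, and let $d\ge2$. The following are equivalent:
\begin{enumerate}
\item $S$ is perfect.
\item $\overline{\sum A_S^{2d}}=\overline{\sum A_S^2}$.
\item $S$ is determinate.
\item $\operatorname{Hom}(G_a,\Z)=0$ for all $a\in S_+$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)$ follow from Theorem \ref{main}, Theorem \ref{distinct} and Lemma \ref{hyperplanes}. Assume (4), let $L$ be positive and fix $a\in S_+$. Let $H$ be the Hilbert space obtained from $A_S$ and the form $L(pq)$, and let $H_1$ be the closure of the image of $(1+a)A_S$. By Lemma \ref{localization} we must show that $1\in H_1$.

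\emph{Step 1.} Suppose $u,u'\in F_a$ have the same image in $T$. Then $x:=au$ and $y:=au'$ satisfy $x^n=y^n$ for some $n\ge1$, so $(x-y)^2\sum_{i+j=n-1}x^iy^j=0$. All terms are sums of squares, and remain so after multiplication by $x$ or $y$. Hence $L((x-y)^2x^iy^j)=0$ for $i+j\ge n-1$. So $L$ vanishes on high powers of $x-y$, and $x=y$ in $H$ by the Cauchy-Schwarz inequality.

For $t\in T$ we may therefore define $v_0(t)\in H$ as the class of $au$, and $\psi_0(t):=L(a^2u)$, where $u\in F_a$ is any element with image $t$. Then $\psi_0\ge0$, $\langle v_0(t),v_0(t')\rangle=\psi_0(t+t')$, and
\begin{equation}\label{mid}
2\psi_0(t+t_1+t_2)\le\psi_0(t+2t_1)+\psi_0(t+2t_2)\quad\text{for }t,t_1,t_2\in T.
\end{equation}
Let $\Omega:=\R_{>0}a+\operatorname{cone}(T)$. This set is convex and closed under addition. By \eqref{unit} it meets each finite dimensional subspace in an open set. Also $G\cap\Omega\subseteq\widetilde T$, because a rational point of a cone with rational generators is a non-negative rational combination of them.

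Choose $n$ with $na+\widetilde T\subseteq T$, and put $v(g):=v_0(g+(2n+1)a)$ and $\psi(g):=\psi_0(g+(4n+2)a)$. With $G_1=G$, the maps $v:G_1\cap\Omega\to H$ and $\psi:G_1\cap\Omega\to\R_{\ge0}$ satisfy
\begin{itemize}
\item[(a)] $\langle v(g),v(g')\rangle=\psi(g+g')$;
\item[(b)] $v(g)+v(g+a)\in H_1$;
\item[(c)] $2\psi(g)\le\psi(g+\delta)+\psi(g-\delta)$ if $g,\delta\in G_1$ and $g\pm\delta,\ a+\delta\in\Omega$.
\end{itemize}
For (c), take $t=2na+g-\delta$, $t_1=(n+1)a$ and $t_2=t_1+\delta$ in \eqref{mid}. By Zorn's lemma, choose a maximal extension $(G_1,v,\psi)$ satisfying (a)--(c), where $G_1$ is a group and $G\subseteq G_1\subseteq\Q G$.

\emph{Step 2.} Let $E\subseteq V$ be a finite dimensional subspace in which $\Delta:=G_1\cap E$ is dense, and let $g\in G_1$. We claim that $\psi$ and $v$ extend continuously from $(g+\Delta)\cap\Omega$ to $(g+E)\cap\Omega$. Each point of the latter set is interior to a parallelepiped $\Pi\subseteq(g+E)\cap\Omega$ with vertices in $g+\Delta$, so small that $a+\Pi-\Pi\subseteq\Omega$. Let $K$ be the largest value of $\psi$ at a vertex.

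A given point of $\Pi\cap(g+\Delta)$ generates, together with the vertices, a coset of a lattice, since all these points lie in $\Q G$. This coset meets $\Pi$ in a finite set. Let $x$ maximize $\psi$ on that set. There is a vertex $y$ with $2x-y\in\Pi$, and (c) gives
$$2\psi(x)\le\psi(y)+\psi(2x-y)\le K+\psi(x).$$
Thus $0\le\psi\le K$ on $\Pi\cap(g+\Delta)$. By (c), $\psi$ is convex along arithmetic progressions in this set, so $|\psi(z+\delta)-\psi(z)|\le K/k$ whenever $z\in g+\Delta$, $\delta\in\Delta$ and $z\pm k\delta\in\Pi$. This proves the claim for $\psi$. For $v$, use $\|v(z)-v(z')\|^2=\psi(2z)-2\psi(z+z')+\psi(2z')$ and the claim for $\psi$ on $2g+E$.

Properties (a)--(c) pass to the limit, because the conditions involving $\Omega$ are open. By maximality, $E\cap\Q G\subseteq G_1$.

\emph{Step 3.} Write $G_1=D\oplus R$, where $D$ is the largest divisible subgroup. Suppose $R\ne0$. Since $G_1/G$ is torsion, (4) gives $\operatorname{Hom}(G_1,\Z)=0$, so $R$ is not free. By Pontryagin's criterion \cite[Theorem 19.1]{F}, a countable torsion-free abelian group is free if all its subgroups of finite rank are free. So $R$ has a subgroup $R_0$ of finite rank which is not free, hence not discrete in its real span. The identity component $E$ of the closure of $R_0$ is a non-zero subspace in which $R_0\cap E$ is dense. By Step 2, $\Q(R_0\cap E)\subseteq G_1$, so $R_0\cap E\subseteq D$. This is a contradiction. Hence $G_1=\Q G$.

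\emph{Step 4.} By Step 2 and (a), $r\mapsto\psi(ra)$ extends to a continuous function on $\R_{>0}$ for which the kernel $\psi(ra+r'a)$ is positive semidefinite. By the Bernstein-Widder theorem \cite[Chapter VI, \S21]{W}, $\psi(ra)=\int e^{rx}\,d\mu(x)$ for a positive measure $\mu$ on $\R$. So $v(ra)\mapsto e^{rx}$, $r\in\Q_{>0}$, extends to an isometry of the closed span of these vectors into $L^2(\mu)$. By uniqueness for Laplace transforms, the functions $e^{rx}(1+e^x)$ span a dense subspace of $L^2(\mu)$. Hence $v(a)\in H_1$, by (b). But $v(a)$ is the class of a power of $a$, and this is congruent to $\pm1$ modulo $1+a$. So $1\in H_1$.
\end{proof}

\begin{example}
Let $S_\theta:=\{(x,y)\in\Z[\frac12]\times\Z[\frac13]\mid0\le y\le\theta x\}$, where $\theta>0$. If $\theta$ is irrational, the non-zero groups $G_a$ are $\Z[\frac12]$ and $\Z[\frac12]\times\Z[\frac13]$. So $S_\theta$ is perfect and all the cones $\sum A_{S_\theta}^{2d}$ have the same closure. If $\theta$ is rational, the edge $y=\theta x$ has group $\Z$, and the closures are pairwise distinct.
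\end{example}

\begin{rem}
(i) Perfect $*$-groups were characterized by Bisgaard \cite{Bi1}, and no novelty is claimed for that case of $(1)\Leftrightarrow(4)$. The maximum argument in Step 2 is modelled on Reznick's mediated sets \cite{R1}.

(ii) If $S$ is finitely generated, (4) says that every $G_a$ is zero, and then $S'$ is compact. So no finitely generated $*$-semigroup with non-compact $S'$ admits an analog of Hamburger's theorem for higher powers.

(iii) Outside the almost normal class we have no combinatorial test for perfectness. We also do not know whether condition (2) of Theorem \ref{normal}, which always implies determinacy, always implies perfectness.
\end{rem}

\section{Berg-Maserick result for $2d$-powers}\label{weak}

Here $S$ is a $*$-semigroup of any cardinality. Recall that $\phi:S\to\R_{\ge0}$ is a \emph{weak absolute value} if $\phi(ss^*)\le\phi(s)^2$ for all $s$. Put $\cK_\phi:=\{\alpha\in S'\mid|\alpha|\le\phi\}$. Functionals on $A_S$ are extended $\C$-linearly to $\C[S]$.

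\begin{theorem}\label{BM2d}
Let $\phi$ be a weak absolute value on $S$ and let $d\ge1$. If $L$ is $2d$-positive and $|L(s)|\le K\phi(s)$ for some $K$ and all $s\in S$, then $L$ is represented by a unique Radon measure on $\cK_\phi$. The closure of $\sum A_S^{2d}$ in the $\phi$-seminorm is $\Pos(\cK_\phi)$.
\end{theorem}

\begin{proof}
Both assertions are known for $d=1$; see \cite[Theorem 2.1]{BM} and \cite[Corollaries 5.2 and 5.3]{GMW}. By this and the separation theorem, it suffices to show that any such $L$ is positive.

Let $c$, $m$, $N$ and $C$ be as in Section \ref{perfect case}. Fix $s\in S$, and put $h:=ss^*$ and $\gamma_j:=L(h^{Nj})\ge0$. Then $\gamma_{2^k}\le K\phi(h^N)^{2^k}$. By \eqref{cs}, $\gamma_{(i+j)/2}\le C(\gamma_i+\gamma_j)$ when $i+j$ is even. Repeated bisection gives $\gamma_j\le(2C)^k\max(\gamma_0,\gamma_{2^k})$ for $j\le2^k$. So $\gamma_j$ grows at most exponentially.

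If $x=\frac12(s+s^*)$ or $x=\frac i2(s-s^*)$ then $x^2\preceq_2h$, so $x^{4mj}\preceq_2h^{2mj}$. By Lemma \ref{hilbert}, $L(x^{2Nj})\le\gamma_j/c$. Now let $x_1,\dots,x_k$ be elements of this form, for various $s$, where $k\ge2$ is a power of two. By \eqref{holder} there are $K'$ and $R$ such that
$$|L(x_1^{n_1}\cdots x_k^{n_k})|\le K'R^{n_1+\dots+n_k}\quad\text{for all }n_1,\dots,n_k\in\N.$$
By \cite[Corollary 3.5]{GMW}, a $2d$-positive functional on $\R[X_1,\dots,X_k]$ with such a bound is a moment functional. So $L$ is non-negative on squares of polynomials in $x_1,\dots,x_k$. Elements of this form span $A_S$, so $L$ is positive.
\end{proof}

\section{appendix}\label{appendix}

\begin{proof}[Proof of Lemma \ref{localization}]
Write $A=A_S$ and let $B$ be the localization of $A$ at the elements $1+ss^*$. Let $B_0$ be the subalgebra generated by the elements
$$u_s:=(1+ss^*)^{-1},\qquad v_s:=(s+s^*)u_s,\qquad w_s:=i(s-s^*)u_s.$$
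Since $(2u_s-1)^2+v_s^2+w_s^2=1$, the cone $\sum B_0^2$ is archimedean. Every element of $B$ has the form $b_0/u$, where $b_0\in B_0$ and $u$ is a product of elements $u_s$.

Suppose \eqref{star} holds for moment functionals, and let $\nu$ be the difference of two measures with the same moments. For $b\in B$ and $a\in S_+$, apply \eqref{star} to the measure $b^2|\nu|$. This shows that $b/(1+a)$ lies in the closure of $bA$ in $L^2(|\nu|)$. By induction on the number of denominators, $\nu$ annihilates $B$. Now $B_0$ is a unital algebra of bounded functions which generates the Borel $\sigma$-algebra of $S'$. So $\nu=0$, by the monotone class theorem.

Suppose \eqref{star} holds for all positive functionals, and let $L$ be positive. Let $D$ be the Hausdorff completion of $A$ in the seminorms $p\mapsto L(\sigma p^2)^{1/2}$, $\sigma\in\sum A^2$. It is an $A$-module, the form $\langle p,q\rangle:=L(pq)$ extends to it, and $A$ acts symmetrically. For $a\in S_+$, multiplication by $1+a$ does not decrease any of the seminorms. It has dense range, by \eqref{star} applied to the functionals $L(\sigma p^2\,\cdot\,)$. So it is bijective on $D$. Thus $D$ is a $B$-module, and $L(b):=\langle b\cdot1,1\rangle$ is a positive extension of $L$ to $B$.

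By Jacobi's theorem, in the form \cite[Corollary 2.6]{GMW}, $L|_{B_0}$ is represented by a measure $\mu$ on the compact space $X_{B_0}$, and $B_0$ is dense in $L^2(\mu)$. By the Cauchy-Schwarz inequality, for each $b\in B$ there is $g_b\in L^2(\mu)$ with $L(bf)=\int fg_b\,d\mu$ for all $f\in B_0$. If $b=b_0/u$ then $ug_b=b_0$ almost everywhere. The case $b_0=1$ shows that $u\ne0$ almost everywhere. As $S$ is countable, almost every point of $X_{B_0}$ extends to a point of $X_B$, and $L(b)=\int b\,d\mu$ for all $b\in B$. The image of $\mu$ on $S'$ represents $L$, and it is unique by the first part.
\end{proof}

\end{document}
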